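\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Nonexistence of optimal strategies for a linear quadratic control problem with unknown control direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $dq=au\,dt+dW$ with a quadratic cost on a finite horizon, where the sign $a=\pm1$ is unknown and only $q$ is observed. Carruth, Eggl, Fefferman and Rowley conjectured that the optimal cost under the uniform prior is not attained. We prove this for every horizon, initial state and nondegenerate prior, by a convex variation of $1/u$ in the information clock. A minimax argument then shows that every strategy other than the two classical feedbacks can be strictly improved for both signs at once. Contrary to the heuristic behind the conjecture, instantaneous learning is strictly suboptimal whenever $q\neq0$. We also show that the minimax regret tends to $2\log2$ as the horizon grows.
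\end{abstract}

\textbf{MSC-classification}: 93E20, 93E35, 93C40

\section{Introduction}
When the effect of a control is unknown, the same input has to regulate the system and to identify it. A basic example is the integrator with unknown direction,
\begin{equation}\label{model}
dq_t=au_t\,dt+dW_t,\qquad J_a(u)=E_a\int_0^T(q_t^2+u_t^2)\,dt,\qquad a\in\Theta=\{-1,1\}.
\end{equation}
Here $W$ is a Brownian motion, and $u_t\in\R$ is chosen from the past of $q$ and from coin flips. For known $a$, the optimal feedback and its cost are
\begin{equation}\label{known}
u_t=-a\kappa_tq_t,\quad \kappa_t=\tanh(T-t),\qquad V^0(T,q_0)=q_0^2\tanh T+\log\cosh T.
\end{equation}

For unknown $a$, one may average $J_a$ under a prior, or take the supremum of these averages over a set $\mathcal Q$ of priors. Hu and Wang \cite{HW} treated robust costs of the second kind by convex variations and Sion's minimax theorem, which replace $\mathcal Q$ by a single reference probability. In this way they solved a linear quadratic problem with two models. Their controls are adapted to the noise and therefore learn nothing about the model. It is natural to ask what happens when the controls do learn.

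Carruth, Eggl, Fefferman and Rowley \cite{CEFR1,CEFR2} posed this question for \eqref{model}, with $q_0=0$ and the uniform prior. They conjectured that \emph{no strategy attains the infimum of the expected cost}. They also conjectured the reason: in a regime delimited by a free boundary, the controller would like to take $u=\pm\infty$ and gain information instantly.

Systems with unknown gain have a long history. {\AA}str\"om and Helmersson \cite{AH} computed dual controllers in discrete time. The closest earlier result is due to Bene\v s, Karatzas and Rishel \cite{BKR}. For a discounted problem with $|u|\le1$ and no control cost, they found an explicit bang-bang law which is optimal but cannot be realized in the strict sense. Karatzas and Ocone \cite{KO1,KO2} extended their analysis to other state costs and to finite horizons. For bounded controls and general costs, Cohen, Knochenhauer and Merkel \cite{CKM} characterized the value and constructed nearly optimal controls.

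Less is known for unbounded controls. Carruth \cite{C} obtained bounded multiplicative regret for an arbitrary real gain, and Jia \cite{J} determined no-learning thresholds in an episodic model without running state cost. These works do not decide whether the infimum in \eqref{model} is attained.

We prove the conjecture. As in \cite{BKR}, and in Tanaka's equation, the obstruction is a sign symmetry. The difficulty is that no formula for an optimal law is available, and the Bellman equation is fully nonlinear and degenerate. We apply a convex variation to $1/u$ in the information clock $\int u^2dt$, where the state equation is linear in the control and the posterior is uncontrolled. Averaging an optimal control with its mirror image shows that the two must produce the same observations with positive probability. This is impossible, since they produce opposite posteriors. Most of the work goes into finding a point at which the cost is convex enough for this argument. The reference probability of \cite{HW} then carries the conclusion over to robust costs.

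We obtain three groups of results. First, no optimal Bayesian strategy exists, for any horizon, initial state and nondegenerate prior (Theorem \ref{main}). Second, every strategy other than the two feedbacks \eqref{known} is strictly dominated, and the minimax regret is not attained (Theorem \ref{robust}); its limit as $T\to\infty$ is $2\log2$ (Theorem \ref{regret}). Third, instantaneous learning is strictly suboptimal whenever $q\ne0$, so the conjectured regime has empty interior (Theorem \ref{instant}).

Section 2 sets up the problem, and Section 3 proves the conjecture. Section 4 treats robust costs and instantaneous learning. Standard tools and two deferred proofs are collected in the appendices.

\subsubsection*{Notation.}
We write $q$ for the coordinate process on path space, $(\mathscr F_t)$ for its filtration with the usual augmentation, and $P^0$ for Wiener measure started at the initial state under consideration. The letters $\tau$, $x$, $z$ stand for remaining time, position and half the log-odds of $a=1$. We always put
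\[
m=\tanh z,\qquad y=\log\cosh z,\qquad I_t=\int_0^tu_s^2\,ds .
\]
For $p=(\tau,x)$ and $k\in\R^2$, let $D_kV(p,z)=2V(p,z)-V(p+k,z)-V(p-k,z)$. The positive constants $c,C$ may take different values at different places.

\section{Formulation of the problem}

\begin{definition}
A pure strategy is a progressively measurable map $u:[0,T]\times C([0,T])\to\R$ such that, for each $a\in\Theta$, there is a law $P_a$ on $C([0,T])$ under which $J_a(u)<\infty$ and $q_t-q_0-a\int_0^tu_s\,ds$ is an $(\mathscr F_t)$-Brownian motion. A strategy is a jointly measurable family of pure strategies, indexed by a random seed independent of $(a,W)$, whose averaged costs $J_a$ are finite.
\end{definition}

This formalizes the rules based on past positions and coin flips described in \cite{CEFR1,CEFR2}. We require neither a bound on $u$ nor a strong solution of \eqref{model}.

By Lemma \ref{tools}(i), the laws $P_{\pm1}$ are unique and equivalent. Every nondegenerate prior has the form $Q_z(\{a\})=e^{az}/(2\cosh z)$ with $z\in\R$. Given a pure strategy and $z_0$, set $P=\sum_aQ_{z_0}(\{a\})P_a$ and
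\[
z_t=z_0+\int_0^tu_s\,dq_s,\qquad b_t=m_tu_t,\qquad B_t=q_t-q_0-\int_0^tb_s\,ds .
\]
The posterior at time $t$ is $Q_{z_t}$, and $B$ is a $P$-Brownian motion. On $\{I_t<\infty\}$, the density process of $P$ with respect to $P^0$ is
\begin{equation}\label{density}
\Lambda_t=e^{-I_t/2}\cosh z_t/\cosh z_0 .
\end{equation}
Let $J(u)=\sum_aQ_{z_0}(\{a\})J_a(u)$, and let $V(T,q_0,z_0)$ be its infimum. Conditioning on the seed shows that pure strategies give the same infimum. It also shows that some pure strategy attains the infimum if any strategy does.

\begin{lemma}\label{basic}
The function $V$ is continuous, even in $x$ and in $z$, and nonincreasing in $|z|$, and $0\le V\le\tau x^2+\tau^2/2$. For each compact interval $K\subset(0,\infty)$ there is $C$ such that, for all $L\ge1$ and all $z$,
\[
\Psi(\tau,x)=C(L^2\tau^2+x^2)-V(\tau,x,z)
\]
is convex on $K\times[-L,L]$. On this set $V$ is Lipschitz, uniformly in $z$.
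\end{lemma}

The proof is in Appendix B. As long as $p\pm k\in K\times[-L,L]$, the quantity
\[
\Gamma_k(p,z)=\Psi(p+k)+\Psi(p-k)-2\Psi(p)=D_kV(p,z)+2C(L^2k_1^2+k_2^2)
\]
is nonnegative, even and convex in $k$. Since $\Psi(p)\le\frac23\Psi(p+k/2)+\frac13\Psi(p-k)$, we also have
\begin{equation}\label{defect}
V(p+k/2,z)-\tfrac12V(p,z)-\tfrac12V(p+k,z)\le\tfrac12\Gamma_k(p,z).
\end{equation}

We will compare strategies with processes that run on other clocks. A \emph{trajectory} with controls $(\theta,u)$ is a solution of
\[
d\tau_s=-\theta_s^2\,ds,\qquad dx_s=\theta_s(m_su_s\,ds+dB_s),\qquad dz_s=u_s(m_su_s\,ds+dB_s)
\]
with deterministic initial value. Here $B$ is a Brownian motion on an arbitrary filtered space, and $\theta,u$ are progressively measurable. The \emph{deficit} of a trajectory is
\[
\D_s=\int_0^s(x_r^2\theta_r^2+u_r^2)\,dr+V(\tau_s,x_s,z_s)-V(\tau_0,x_0,z_0).
\]
A pure strategy gives a trajectory with $\theta=1$. The information clock corresponds to $u=1$. In that clock $dz=\tanh z\,ds+dB$, so $|z_s|\to\infty$ almost surely.

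\begin{lemma}\label{dpp}
\emph{(i)} For any trajectory and finite stopping times $S'\le S$ with $\tau_S\ge0$ and $E\int_0^Su^2ds<\infty$, we have $0\le E\D_{S'}\le E\D_S$.

\emph{(ii)} If a pure strategy satisfies $J\le V+\eta$, then $E\D_S\le\eta$ for every stopping time $S\le T$. If it is optimal, then its continuation after $S$ is almost surely an optimal pure strategy from $(T-S,q_S,z_S)$.
\end{lemma}

This lemma is also proved in Appendix B. Next, let $\mathcal A=\frac12\partial_z^2+m\partial_z$ and
\[
\phi=2\log2+2y-2z\tanh z,\qquad f=2y-z\tanh z,\qquad g(y)=1+\frac1{2(e^{2y}-1)} .
\]
The function $\phi$ is twice the entropy of $Q_z$. Differentiation gives
\begin{equation}\label{gen}
\mathcal A(z\tanh z)=1,\quad \mathcal A\phi=m^2-1,\quad \mathcal Af=m^2,\quad \mathcal A[F(y)]=m^2\big(\tfrac12F''+gF'\big)(y),
\end{equation}
the last identity holding for $z\neq0$. Hence, with $G=V-\phi$ and $S$ as in Lemma \ref{dpp}(i),
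\begin{equation}\label{G}
E\D_S=E\Big[\int_0^S(x^2\theta^2+m^2u^2)\,ds+G(\tau_S,x_S,z_S)\Big]-G(\tau_0,x_0,z_0).
\end{equation}
For a pure strategy put $v_t=b_t+\kappa_tq_t$. It\^o's formula for $V^0$ and $\phi$ yields
\begin{equation}\label{square}
J(u)-V^0(T,q_0)=E\int_0^T\big(v^2+(1-m^2)u^2\big)dt=E\int_0^Tv^2dt+\phi(z_0)-E\phi(z_T).
\end{equation}
The second equality is an instance of Duncan's information identity \cite{D}; see also Hijab \cite{Hi} for the role of entropy in adaptive linear quadratic control.

One trajectory will be used twice. Fix $(\tau,x,z)$, a constant $b\ne0$ and $h\in(0,\tau]$. Take $u=1$, $\theta=m/b$, and stop when $\int\theta^2ds=h$. By \eqref{gen}, this time has mean at most $b^2h+\phi(z)$. Let $(X_t,Z_t)$ be $(x_s,z_s)$ read in the clock $t=\int\theta^2ds$. Then $X$ is a Brownian motion with drift $b$, and Lemma \ref{dpp} and \eqref{G} give
\begin{equation}\label{drift}
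G(\tau,x,z)\le E\Big[\int_0^h(X_t^2+b^2)\,dt+G(\tau-h,X_h,Z_h)\Big].
\end{equation}

\begin{lemma}\label{bounds}
We have $0\le V(\tau,x,z)-V^0(\tau,x)\le\phi(z)\le2\log2$. For each compact interval $K\subset(0,\infty)$ there is $C$ such that, for $\tau\in K$, $x\ge1$ and all $z$, the one-sided derivatives satisfy
\[
|\partial_xV-2x\tanh\tau|\le C,\qquad|\partial_\tau V-(1-\tanh^2\tau)x^2|\le Cx .
\]
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{square}. Inequality \eqref{drift} remains true for $\overline G=\sup_zG$, and $\overline G(0,\cdot)=0$. For $x\ne0$, iterate it along the times $t_i=i\tau/n$ with $b=-\tanh(\tau-t_i)X_{t_i}$, which is almost surely nonzero. This bounds $\overline G(\tau,x)$ by the cost of the Euler scheme for \eqref{known}, which tends to $V^0(\tau,x)$. The case $x=0$ follows by continuity.

If a function $w$ has oscillation at most $2\log2$ and $w''\le M$ on $[s-h,s+h]$, then $|w'(s\pm)|\le2h^{-1}\log2+Mh/2$. By Lemma \ref{basic}, this applies to $V-V^0$ with $M=C$, $h=1$ in the variable $x$, and with $M=Cx^2$, $h=c/x$ in the variable $\tau$.
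\end{proof}

\section{Nonexistence of optimal strategies}

This section proves the following theorem. The conjecture of \cite{CEFR1,CEFR2} is the case $q_0=z_0=0$.

\begin{theorem}\label{main}
For every $T>0$ and $q_0,z_0\in\R$, every strategy satisfies $J(u)>V(T,q_0,z_0)$.
\end{theorem}

We need four lemmas. Put $K=[T/8,T]$ and $\kappa_*=\tanh(T/8)$. Unless stated otherwise, $c$ and $C$ now depend only on $T$.

\subsection{The value function at the uniform posterior}

Far from the origin, $G$ grows at most like a small multiple of $z^4$ near $z=0$.

\begin{lemma}\label{flat}
For each $\eps\in(0,1)$ there is $R$ such that, for $\tau\in K$, $x\ge R$ and all $z$,
\[
G(\tau,x,z)\le G(\tau,x,0)+\eps f(z)+2y^3 .
\]
\end{lemma}
\begin{proof}
In this proof we regard $f$ and $\phi$ as functions of $y$. Their derivatives are
\[
f'(y)=1-\frac{2z}{\sinh2z},\qquad-\phi'(y)=2(1-f'(y))\in(0,2].
\]
Thus $f'$ increases from $0$ to $1$, and $f'(y)\sim4y/3$ as $y\to0$. Since $V$ is nonincreasing in $|z|$, we have $G(\tau,x,z)-G(\tau,x,0)\le2y$. This settles the case $y\ge1$. Fix therefore $\tilde z_0>0$ with $\tilde y_0=\log\cosh\tilde z_0<1$.

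{\bf Step 1 (The constants).}
Choose $Y>0$ with $-\phi'\le\eps f'/2$ on $[Y,\infty)$. Then choose $c_0>0$ with $3c_0y^2\le f'/2$ on $[0,Y+1]$. The function $F=\eps(f-c_0y^3)$ satisfies $F'\ge\eps f'/2$ on $[0,Y+1]$. By \eqref{gen}, $\mathcal A[F(y)]=m^2\ell(y)$, where $\ell=\eps\big(1-3c_0(y+y^2g)\big)$ is bounded on $[0,Y+1]$. Moreover
\[
(y+y^2g)'\ge1-\frac{y^2}{4\sinh^2y}\ge\frac34,\qquad\text{so}\qquad\ell'\le-2\eps c_0 .
\]
Put $t_1=\min(1,T/16)$, and fix $\mu>0$ such that $2\eps c_0b^2\ge2/t_1+2+4|b|$ whenever $|b|\ge\mu$.

{\bf Step 2 (A comparison trajectory).}
Let $0<\eta<\tilde y_0$, and take an $\eta$-optimal pure strategy from $(\tau,x,0)$. Then $dq=b\,dt+dB$ and $dy=b\,dB+b^2g(y)\,dt$. The last drift is read as zero on $\{y=0\}$, where $u=0$ almost everywhere by the occupation time formula. Define
\[
\Delta=\tilde y-y,\quad\tilde b=b-\Delta1_{\{|b|\le\mu\}},\quad d\tilde y=\tilde b\,dB+\tilde b^2g(\tilde y)\,dt,\quad d\tilde q=\tilde b\,dt+dB,
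\]
starting from $(\tilde q,\tilde y)=(x,\tilde y_0)$. Stop at the first time $S$ at which
\[
t=t_1,\qquad|q-x|=1,\qquad y=Y,\qquad\Delta=1,\quad\text{or}\quad\Delta=\eta .
\]
Up to $S$ we have $\tilde y\in[\eta,Y+1]$. On this interval the coefficients are Lipschitz in $\tilde y$, with a time-integrable constant for the drift, so the equation has a unique solution. Let $\tilde z>0$ correspond to $\tilde y$. Then $(\tau-t,\tilde q,\tilde z)$ is a trajectory with controls $(1,\tilde b/\tanh\tilde z)$.

Put $j_t=q_t-\tilde q_t=\int_0^t\Delta1_{\{|b|\le\mu\}}ds\in[0,1]$. For large $x$ we have $\tilde q^2\le q^2$, and $\partial_xV\ge cx$ between $\tilde q_S$ and $q_S$ by Lemma \ref{bounds}. Also $|\tilde b^2-b^2|\le(2\mu+1)\Delta1_{\{|b|\le\mu\}}$ and $\tilde z\ge|z|$. Applying Lemma \ref{dpp} and \eqref{G} to both trajectories, we get
\begin{equation}\label{comp}
G(\tau,x,\tilde z_0)-G(\tau,x,0)\le\eta+E[\phi(y_S)-\phi(\tilde y_S)]-(cx-2\mu-1)Ej_S .
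\end{equation}

{\bf Step 3 (A barrier).}
Set
\[
\Pi=F(\tilde y)-F(y)+\psi\Delta+2\Delta^3,\qquad\psi=2t/t_1+2(q-x)^2 .
\]
The three terms $F(\tilde y)-F(y)$, $\psi\Delta$ and $2\Delta^3$ are nonnegative, and
\begin{equation}\label{bdry}
\phi(y_S)-\phi(\tilde y_S)\le\Pi_S+2\eta .
\end{equation}
Indeed, if $y_S=Y$ this follows from the choice of $Y$. In the other four cases it follows from $\phi(y)-\phi(\tilde y)\le2\Delta$.

On $\{|b|>\mu\}$ we have $d\Delta=b^2(g(\tilde y)-g(y))dt\le0$. There the drift of $\Pi$ is at most
\[
\Delta\big(-2\eps c_0b^2+2/t_1+2+4|b|\big)\le0 .
\]
On $\{|b|\le\mu\}$ we have $d\Delta=\alpha\,dt-\Delta\,dB$ with $\alpha=\tilde b^2g(\tilde y)-b^2g(y)$. The Cauchy--Schwarz inequality gives
\[
\frac{(b-\Delta)^2}{e^{2\tilde y}-1}\le\frac{b^2}{e^{2y}-1}+\frac{\Delta^2}{e^{2\tilde y}-e^{2y}}\le\frac{b^2}{e^{2y}-1}+\frac\Delta2 ,
\]
so $\alpha\le(2\mu+2)\Delta$. As $\ell$ decreases, the drift of $\Pi$ on this set is at most
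\[
(\tilde b^2-b^2)\ell(\tilde y)+\Delta(2/t_1+6+4\mu)+(\psi+6\Delta^2)\alpha+6\Delta^3\le C_\eps\Delta,
\]
where $C_\eps$ depends only on $\eps$ and $T$. The stochastic integrals are square integrable, so $E\Pi_S\le\eps f(\tilde y_0)+2\tilde y_0^3+C_\eps Ej_S$. Insert this and \eqref{bdry} into \eqref{comp}. If $cx\ge C_\eps+2\mu+1$, the claim follows by letting $\eta\to0$.
\end{proof}

This estimate in $z$ gives a lower bound on the curvature in $x$.

\begin{lemma}\label{curv}
For each $\eps\in(0,1)$ there is $R_\eps$ such that, if $\tau_*\in[T/4,3T/4]$ and $x_*\ge R_\eps$, then $x\mapsto V(\tau_*,x,0)+2\eps x_*^2x^2$ is convex near $x_*$.
\end{lemma}
\begin{proof}
Write $G_0=G(\cdot,\cdot,0)$. Use \eqref{drift} with $z=0$, and put $Y_t=\log\cosh Z_t$. By \eqref{gen} and Fatou's lemma, $Ef(Z_h)\le b^2h$. Since $yg(y)\le y+1/4$, the drifts of $Y^2$ and $Y^3$ are at most $b^2(3+Y^2)$ and $b^2(4Y+3Y^2)$. Hence $EY_t^2=O(t)$ and $EY_h^3=O(h^{3/2})$.

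Let $R$ be as in Lemma \ref{flat}, and apply that lemma on $\{X_h\ge R\}$. On the complement use $G-G_0\le2\log2$. Locally uniformly on $(T/8,T)\times(R,\infty)$, we obtain
\[
G_0(\tau,x)\le EG_0(\tau-h,x+bh+W_h)+h\big(x^2+(1+\eps)b^2\big)+o(h).
\]
Integrate against a nonnegative test function, divide by $h$, and let $h\to0$. In the sense of distributions,
\[
\tfrac12\partial_x^2G_0\ge\partial_\tau G_0-b\,\partial_xG_0-x^2-(1+\eps)b^2 .
\]
Take $b=-\kappa x_*$ with $\kappa=\tanh\tau_*$. By Lemma \ref{bounds}, near $(\tau_*,x_*)$ the right side is at least
\[
\big(1-\kappa^2+2\kappa^2-1-(1+\eps)\kappa^2\big)x_*^2-Cx_*\ge-2\eps x_*^2,
\]
provided $x_*$ is large. Since $G_0$ is continuous, the convexity holds on every time slice of this neighborhood.
\end{proof}

\subsection{Optimal trajectories}

Suppose now that an optimal pure strategy exists. By Lemma \ref{dpp}(ii), \eqref{square} and Lemma \ref{bounds}, every stopping time $\sigma\le T$ satisfies
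\begin{equation}\label{bmo}
E\Big[\int_\sigma^Tv^2dt\,\Big|\,\mathscr F_\sigma\Big]\le\phi(z_\sigma)\le2\log2 .
\end{equation}
Since $dq=(v-\kappa q)dt+dB$, Lemma \ref{tools}(ii) and Girsanov's theorem show that $P$ is equivalent to an Ornstein--Uhlenbeck law. Hence $P\sim P^0$. The same facts hold for every optimal continuation.

\begin{lemma}\label{reach}
For every $R>0$, with positive probability there is $t\in[T/4,3T/4]$ such that $z_t=0$ and $q_t\ge R$.
\end{lemma}
\begin{proof}
{\bf Step 1 (Reaching a bounded posterior).}
We find $\bar z>0$, depending only on $T$, such that for every $R>0$, with positive probability, $q_t\ge R$ and $|z_t|\le\bar z$ for some $t\in[T/4,T/2]$.

Take $\bar z$ with $\phi(\bar z)\le1/4$, and suppose that the assertion fails for some $R$. Since $P\sim P^0$, we have $P(q_{T/4}>R)>0$. Restarting at $T/4$, we obtain an optimal pure strategy with horizon $3T/4$ and initial position $x>R$, for which $|z_t|>\bar z$ up to
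\[
S=\tfrac T4\wedge\inf\{t:q_t=R\}.
\]
Let $A=\int_0^Sv^2dt$. By \eqref{bmo} and Lemma \ref{tools}(ii), $E\exp\big(A/(2\phi(\bar z))\big)\le2$.

Let $\tilde P\sim P$ be the law of Brownian motion from $x$ with drift $\mu\ge x+1$. Stop at $S$, or earlier if $\int v^2dt$ reaches $n$. Up to that time, the relative entropy of $\tilde P$ with respect to $P$ is
\[
\tfrac12\tilde E\int(\mu+\kappa q-v)^2dt\le C\mu^2+\tilde E[A\wedge n].
\]
Lemma \ref{tools}(iii) gives $\tilde E[A\wedge n]\le2\phi(\bar z)\big(\log2+C\mu^2+\tilde E[A\wedge n]\big)$. Therefore $\tilde EA\le C\phi(\bar z)\mu^2$.

Up to $S$ we have $dy=b\,dq+b^2(2\sinh^2z)^{-1}dt$ with $b=v-\kappa q$, and $q>0$. Hence
\[
0\le\tilde Ey_S\le y_0-\kappa_*\mu\,\tilde E\int_0^Sq\,dt+C\mu^2\Big(\sqrt{\phi(\bar z)}+\sinh^{-2}\bar z\Big).
\]
As $\mu\to\infty$, we have $\tilde P(S=T/4)\to1$ and $\mu^{-1}\tilde E\int_0^Sq\,dt\to T^2/32$. Dividing by $\mu^2$ gives a contradiction once $\bar z$ is large in terms of $T$.

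{\bf Step 2 (Reaching zero).}
Restart at the first time provided by Step 1. We get an optimal pure strategy from $(\tau,x,z)$ with $\tau\in[T/2,3T/4]$, $|z|\le\bar z$, and $x$ as large as we wish. Put $h=1/x$. By \eqref{bmo} and Gronwall's inequality, $\int_0^hv^2dt$ and $\sup_{t\le h}|q_t-x|$ are bounded in probability, uniformly in these data. So, with probability tending to one as $x\to\infty$,
\[
\min_{t\le h}q_t\ge x/2\qquad\text{and}\qquad I_h\ge\int_0^h(v-\kappa q)^2dt\ge1 .
\]
In the clock $I$, the process $z$ is a stopped solution of $dz=\tanh z\,ds+dB$. Such a solution hits zero before $s=1$ with a probability bounded below in terms of $\bar z$. For large $x$, the intersection of the two events therefore has positive probability.
\end{proof}

We still need a bound on the curvature in $\tau$. It comes from a variation of the speed.

\begin{lemma}\label{point}
Let $\eps\in(0,1)$ and $R\ge R_\eps$. There is $p_*=(\tau_*,x_*)\in[T/4,3T/4]\times[R,\infty)$ such that an optimal pure strategy from $(p_*,0)$ exists and
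\[
\liminf_{\eta\downarrow0}\eta^{-2}D_{(\eta,0)}V(p_*,0)<\infty .
\]
\end{lemma}
\begin{proof}
Let $S_0$ be the first $t\ge T/4$ with $z_t=0$ and $q_t\ge R$, and put $S=S_0\wedge\frac{3T}4\wedge\inf\{t:|q_t|=L\}$. By Lemma \ref{reach}, we can fix $L>|q_0|$ with $P(S=S_0)>0$.

For $\lambda$ near $1$, the process $(T-\lambda^2t,\,q_0+\lambda(q_t-q_0),\,z_t)$ is a trajectory with controls $(\lambda,u)$. Its deficit satisfies $E\D^\lambda_S\ge0=E\D^1_S$. Let $p=(T-S,q_S)$ and $k=(-2S,q_S-q_0)$. The Lipschitz bound of Lemma \ref{basic} gives, with a deterministic bound on the error,
\[
\D_S^{1+\eta}+\D_S^{1-\eta}-2\D_S^1=-D_{\eta k}V(p,z_S)+O(\eta^2).
\]
Thus $E\Gamma_{\eta k}(p,z_S)=O(\eta^2)$, where $\Gamma$ refers to the box $K\times[-L-1,L+1]$. By Fatou's lemma, $\liminf_nn^2\Gamma_{k/n}(p,z_S)<\infty$ almost surely.

Choose a path in $\{S=S_0\}$ for which this holds and the continuation is optimal, and let $p_*=p$. By convexity of $\Gamma$ in its increment, at $(p_*,0)$,
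\[
\Gamma_{(-S\eta,0)}\le\tfrac12\Gamma_{\eta k}+\tfrac12\Gamma_{(0,-\eta k_2)} .
\]
The last term is $O(\eta^2)$ by Lemma \ref{curv}. Since $S\ge T/4$ and $\Gamma$ is even, the claim follows.
\end{proof}

\subsection{Convex variation in the information clock}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that an optimal strategy exists. Put $\eps=\kappa_*^2/1600$, and take $p_*$ from Lemma \ref{point}, with $R\ge2$ large in terms of $T$. From now on, $u$ is an optimal pure strategy from $(p_*,0)$, and $\Gamma$ refers to the box with $L=2x_*$.

Let $M$ be the supremum of $\partial_\tau V$ on $K\times[x_*-1,x_*+1]\times\R$. For large $R$, Lemma \ref{bounds} gives
\begin{equation}\label{gap}
(x_*-1)^2-M\ge\kappa_*^2x_*^2/2 .
\end{equation}
By Lemmas \ref{curv} and \ref{point}, there is $M_*\in(0,\infty)$ such that
\begin{equation}\label{start}
D_{(0,\delta)}V(p_*,0)\le4\eps x_*^2\delta^2,\qquad D_{(\eta,0)}V(p_*,0)\le M_*\eta^2,
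\end{equation}
for all small $\delta$ and along a sequence $\eta\downarrow0$. Fix $h\in(0,T/16)$, small in terms of $T$, $x_*$ and $M_*$, as required in Step 3.

{\bf Step 1 (The strategy does not wait).}
Let $\sigma$ be the minimum of $h$, $\inf\{t:I_t>0\}$, and the exit time of $q$ from a small interval around $x_*$ on which Lemma \ref{curv} applies. Up to $\sigma$, we have $z=0$ and $q$ is a Brownian motion. Hence
\[
0=E\D_\sigma\ge\big((x_*-1)^2-M-2\eps x_*^2\big)E\sigma,
\]
and $\sigma=0$ almost surely by \eqref{gap}. Under $P^0\sim P$, the continuous local martingale $z=\int u\,dq$ is therefore nonconstant on every interval $[0,t]$. Choose $r\in(0,1)$ such that, with $P^0$-probability greater than $9/10$, $|z|$ reaches $2r$ before any of $t=h/2$, $I_t=1/2$, $|q_t-x_*|=1/2$ occurs.

{\bf Step 2 (Approximation and mirror image).}
Take bounded simple predictable functionals $u^n$ of $q$, on deterministic partitions, such that $|u^n|\ge1/n$ and $\int_0^h(u^n-u)^2dt\to0$ in $P^0$-probability. Put $u^n=1$ after $h$, and let $q$ run on $[0,\infty)$. The associated processes $z^n,I^n$ converge to $z,I$ uniformly on $[0,h]$ in probability. Let $\sigma_n$ be the first time at which
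\[
t=h,\qquad I^n_t=1,\qquad|z^n_t|=r,\quad\text{or}\quad|q_t-x_*|=1 .
\]
Let $\sigma'$ be the first time at which $I=2$ or $|z|=2$. Then $P^0(\sigma_n\le\sigma')\to1$, and $E^0[(\Lambda\D)_{\sigma_n\wedge\sigma'}]=0$ by optimality. Bounded convergence and the choice of $r$ give
\begin{equation}\label{gamma}
\gamma_n:=E^0[\Lambda^n_{\sigma_n}\D^n_{\sigma_n}]\to0,\qquad P^0(|z^n_{\sigma_n}|=r)\ge9/10\quad\text{for large }n.
\end{equation}

Fix $n$, and let $s\mapsto t_s$ be the inverse of $I^n$. Then $\beta_s=z^n_{t_s}$ is a $P^0$-Brownian motion. With $\theta_s=1/u^n_{t_s}$ and $x_s=q_{t_s}$,
\[
t_s=\int_0^s\theta^2,\qquad x_s=x_*+\int_0^s\theta\,d\beta .
\]
On each partition interval, $q$ is recovered from $\beta$ and from its own earlier path. By induction, $\theta$ is a bounded progressively measurable functional $\theta_s(\beta)$. Also $\rho=I^n_{\sigma_n}\le1$ is a stopping time of $\beta$.

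Let $t',x',\rho',q'$ be obtained from $-\beta$ as $t,x,\rho,q$ are obtained from $\beta$. With $\theta'_s=-\theta_s(-\beta)$, we have $t'=\int\theta'^2$ and $x'=x_*+\int\theta'd\beta$.

Define $d\hat P=e^{-1/2}\cosh\beta_1\,dP^0$. Under $\hat P$, the law of $\beta$ is symmetric and $\beta$ has drift $\tanh\beta$ on $[0,1]$. Put $p=(\tau_*-t,x)$ and $p'=(\tau_*-t',x')$. Then $(p,\beta)$ and $(p',\beta)$ are trajectories with controls $(\theta,1)$ and $(\theta',1)$. Write $\D^\theta,\D^{\theta'}$ for their deficits. By \eqref{density}, the evenness of $V$ in $z$, and Lemma \ref{dpp}(i),
\begin{equation}\label{near}
\hat E\D^\theta_S\le\gamma_n,\qquad\hat E\D^{\theta'}_S\le\gamma_n\qquad\text{for every stopping time }S\le\rho\wedge\rho' .
\end{equation}

{\bf Step 3 (The two trajectories stay close).}
Consider the convex combination $\bar\theta=(\theta+\theta')/2$, and set
\[
\chi=\frac{\theta-\theta'}2,\qquad\bar x=\frac{x+x'}2,\qquad\Delta=\frac{x-x'}2=\int\chi\,d\beta,\qquad N=\int\chi^2ds .
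\]
Since $\int\bar\theta^2=(t+t')/2-N$, the trajectory with controls $(\bar\theta,1)$ is located at $(p+p')/2+(N,0)$.

Take a small $\delta>0$ such that $\eta=8\sqrt h\,\delta$ belongs to the sequence in \eqref{start}. Let $\nu$ be the first time at which $|\Delta|=\delta$ or $N=\delta^2$, and put $S=\rho\wedge\rho'\wedge\nu$. Up to $S$ we have $\int|\bar\theta\chi|\le\sqrt h\,\delta$, and so
\begin{equation}\label{box}
|t-t'|=4\Big|\int\bar\theta\chi\Big|\le\eta/2,\qquad|x-x'|\le2\delta .
\end{equation}
The running costs satisfy
\[
\tfrac12(x^2\theta^2+x'^2\theta'^2)-\bar x^2\bar\theta^2=\bar x^2\chi^2+4\bar x\Delta\bar\theta\chi+\Delta^2(\bar\theta^2+\chi^2).
\]
The integral of this expression up to $S$ is at least $(x_*-1)^2N_S-8x_*\sqrt h\,\delta^2$.

For the terminal values, let $k^1=(\eta,0)$ and $k^2=(0,4\delta)$. By \eqref{box}, $p'_S-p_S$ is the midpoint of a point of $[-k^1,k^1]$ and a point of $[-k^2,k^2]$. Thus \eqref{defect} and the convexity of $\Gamma$ show that, at time $S$,
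\[
V\Big(\frac{p+p'}2+(N,0),\beta\Big)-\frac{V(p,\beta)+V(p',\beta)}2\le MN+\frac14\sum_{i=1}^2\Gamma_{k^i}(p,\beta).
\]
Now $\hat E\D_S^{\bar\theta}\ge0$ by Lemma \ref{dpp}(i). Together with \eqref{near} and \eqref{gap}, this gives
\begin{equation}\label{key}
\tfrac12\kappa_*^2x_*^2\,\hat EN_S\le\gamma_n+8x_*\sqrt h\,\delta^2+\frac14\sum_{i=1}^2\hat E\,\Gamma_{k^i}(p_S,\beta_S).
\end{equation}

To bound the last term, apply Lemma \ref{dpp}(i) to the shifted trajectories $(p\pm k,\beta)$, for a small deterministic $k$. Add the two inequalities and use \eqref{near}. The result is
\[
\hat E\,D_kV(p_S,\beta_S)\le D_kV(p_*,0)+2hk_2^2+2\gamma_n .
\]
By \eqref{start}, the right side of \eqref{key} is therefore at most
\[
\big(16\eps x_*^2+C+16(M_*+Cx_*^2)h+8x_*\sqrt h\big)\delta^2+2\gamma_n .
\]
Choosing first $R$ large and then $h$ small makes the bracket at most $18\eps x_*^2$. For $n$ large in terms of $\delta$, we get $\hat EN_S\le40\eps\kappa_*^{-2}\delta^2=\delta^2/40$. Since $d\hat P/dP^0\ge1/2$ and $E^0\Delta_S^2=E^0N_S$,
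\begin{equation}\label{small}
P^0(S=\nu)\le\delta^{-2}E^0[\Delta_S^2+N_S]\le1/10 .
\end{equation}

{\bf Step 4 (The contradiction).}
By \eqref{gamma}, \eqref{small} and symmetry, with $P^0$-probability at least $7/10$ we have $\rho=\rho'<\nu$ and $|\beta_\rho|=r$. On this event \eqref{box} holds up to $\rho$. Moreover, the functional $z^n$ takes the value $\beta_\rho$ at $(t_\rho,q)$ and the value $-\beta_\rho$ at $(t'_\rho,q')$.

Both $q$ and $q'$ are Brownian motions under $P^0$. Let $z'$ be the continuous adapted functional $z=\int u\,dq$ evaluated at $q'$. On $[0,h]$, the pairs $(q,z)$ and $(q',z')$ have one and the same law, which does not depend on $n$ or $\delta$. Consider the continuous path functional
\[
\Xi=\min_{t\le h}\Big\{\max_{s\le t}|q_s-q'_s|+\big(2r-|z_t-z'_t|\big)^+\Big\}.
\]
Let $\delta\to0$ along our sequence, with $n=n(\delta)\to\infty$ as in Step 3. On the event above, evaluate the minimand at $t_\rho$. This bounds $\Xi$ by the sum of $2\delta$, the moduli of continuity of $q'$ and $z'$ at scale $\eta$, and the errors $\sup_{[0,h]}|z^n-z|$ at $q$ and at $q'$. All these terms tend to zero in probability.

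The laws of $(q,z,q',z')$ are tight. Any limit point has the same two marginals and gives mass at least $7/10$ to $\{\Xi=0\}$. But for each rational $t$, the marginals force $z_t$ and $z'_t$ to be the same Borel function of $q|_{[0,t]}$ and $q'|_{[0,t]}$, respectively. By continuity, almost surely $z=z'$ on every interval $[0,t]$ on which $q=q'$. Hence $\Xi>0$ almost surely under the limit law, a contradiction.
\end{proof}

\begin{remark}{\upshape
Step 4 uses that the control is a function of the observations and of a seed, which may contain an entire independent Brownian path. Wide-sense controls as in \cite{BKR} need not have this form. We make no claim about attainment in that larger class.}
\end{remark}

\section{Robust control and instantaneous learning}

Let $\mathcal Q$ be a nonempty closed convex set of probabilities on $\Theta$. Given weights $w_a>0$ and benchmarks $c_a\in\R$, consider the robust cost
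\[
\mathcal J(u)=\sup_{Q\in\mathcal Q}\int_\Theta\big(w_aJ_a(u)-c_a\big)\,Q(da).
\]
It includes the worst-case additive, multiplicative and hybrid regrets of \cite{CEFR1}. These are the maxima over $a$ of $J_a-V^0$, $J_a/V^0$ and $J_a/(V^0+\gamma)$, where $\gamma>0$. We use the reference probability of \cite{HW}, which in statistical terms is a least favorable prior in the sense of Wald \cite{W}.

\begin{theorem}\label{robust}
Let $T>0$ and $q_0\in\R$.

\emph{(i)} Any minimizer of $\mathcal J$ equals one of the two feedbacks $\pm\kappa_tq_t$ almost everywhere.

\emph{(ii)} For every other strategy $\bar u$ there is a strategy $u$ with $J_1(u)<J_1(\bar u)$ and $J_{-1}(u)<J_{-1}(\bar u)$.

\emph{(iii)} None of the three worst-case regrets has a minimizer.
\end{theorem}
\begin{proof}
Randomization makes the set of cost vectors $(J_1,J_{-1})$ convex. By Lemma \ref{tools}(iv), there is $\overline Q\in\mathcal Q$ with
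\[
\inf_u\mathcal J(u)=\inf_u\int_\Theta\big(w_aJ_a(u)-c_a\big)\,\overline Q(da).
\]
A minimizer $\bar u$ of $\mathcal J$ also minimizes the integral on the right. It is therefore optimal for the prior proportional to $w_a\overline Q(da)$. By Theorem \ref{main}, $\overline Q$ is concentrated at one point $a$. Since $J_a(u)=V^0+E_a\int_0^T(u+a\kappa q)^2dt$, we obtain $\bar u=-a\kappa q$. This proves (i).

For (ii), let $\mathcal Q$ contain all priors, and take $w_a=1$, $c_a=J_a(\bar u)$. Then $\mathcal J(\bar u)=0$, and by (i) some strategy has $\mathcal J(u)<0$.

Each regret in (iii) is a strictly increasing function of $\max_aJ_a$. The feedback $-a\kappa q$ has $J_a=V^0<J_{-a}$, so choosing between the two feedbacks by a fair coin lowers this maximum. Neither feedback is a minimizer, and (i) applies.
\end{proof}

The infimum itself has an explicit limit.

\begin{theorem}\label{regret}
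For all $q_0$ and $z_0$, we have $V(T,q_0,z_0)-V^0(T,q_0)\to\phi(z_0)$ as $T\to\infty$. The minimax additive regret is at most $2\log2$ for every $T$, and it tends to $2\log2$.
\end{theorem}
\begin{proof}
The upper bound is in Lemma \ref{bounds}. For $T\ge2$, take a pure strategy with $J\le V+1/T$. By \eqref{square}, $E\int_0^Tv^2dt\le2$. Let $dq^*=-\kappa q^*dt+dB$ with $q^*_0=q_0$, and let $\|\cdot\|$ be the norm of $L^2(0,T-1)$. On this interval $\kappa\ge\tanh1$, so Young's convolution inequality gives $\|q-q^*\|\le\|v\|/\tanh1$.

The Gaussian process $q^*$ has bounded mean and exponentially decaying covariances on $[0,T-1]$, and its variance is bounded below for $t\ge1$. Hence $\|q^*\|\to\infty$ in probability, and so does $I_T\ge\|v-\kappa q\|^2$. Since $|z|\to\infty$ in the information clock, $E\phi(z_T)\to0$. The first claim now follows from \eqref{square}. By Lemma \ref{tools}(iv) and the monotonicity of $V$ in $|z|$, the minimax additive regret equals $V(T,q_0,0)-V^0(T,q_0)$.
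\end{proof}

We finally examine the regime proposed in \cite{CEFR2}. Let $z_-<z<z_+$, and apply a constant control $U$ until the posterior parameter leaves $(z_-,z_+)$. Since $m_t$ is a martingale, the exit probabilities $\pi_\pm$ are determined by $\pi_+m_++\pi_-m_-=m$. As $|U|\to\infty$, the elapsed time and the displacement of $q$ vanish. By \eqref{gen}, the expected control cost is $\sum_\pm\pi_\pm z_\pm m_\pm-zm$ for every $U\neq0$. The next theorem says that such an instantaneous experiment always causes a strict loss.

\begin{theorem}\label{instant}
For $\tau>0$, $x\ne0$ and $z_-<z<z_+$,
\[
V(\tau,x,z)<\sum_\pm\pi_\pm\big(V(\tau,x,z_\pm)+z_\pm m_\pm\big)-zm .
\]
Equivalently, $\Phi=V(\tau,x,z)+z\tanh z$ is a strictly convex function of $m$.
\end{theorem}
\begin{proof}
By symmetry we may assume $x>0$.

{\bf Step 1 (The left derivative of $V$ in $x$ is positive).}
Let $0<\delta<x/2$ and $\eta\in(0,1)$. Take an $\eta$-optimal pure strategy from $(\tau,x,z)$, and put $\sigma=\tau\wedge\inf\{t:q_t=\delta/2\}$. Compare it with the shifted trajectory $q-\delta$. Their values of $V$ agree at $\sigma$, since $V$ is even in $x$ and vanishes at the terminal time. By Lemma \ref{dpp},
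\[
V(\tau,x,z)-V(\tau,x-\delta,z)\ge E\int_0^\sigma\delta(2q_t-\delta)\,dt-\eta .
\]
The integrand is nonnegative. Since $EI_\tau\le V+1$, there is $h>0$, independent of $\eta$ and $\delta$, such that $q\ge x/2$ on $[0,h]$ with probability at least $1/2$. Letting $\eta\to0$, we see that the difference is at least $hx\delta/4$.

{\bf Step 2 (Strict convexity).}
Lemma \ref{dpp}(i) with controls $(0,1)$ shows that $\Phi$ is convex. Suppose that it is affine on $[m_-,m_+]$. Let $\lambda_\pm>0$ be the left derivatives of $V$ in $x$ at $(\tau,x,z_\pm)$. Start from any $z\in(z_-,z_+)$, and use $u=1$ and $\theta_s=\delta1_{\{s\le1/|\delta|\}}$ until the exit time from $(z_-,z_+)$. This time has an exponential moment. Lemmas \ref{basic} and \ref{dpp} thus give, for small $\delta$ of either sign,
\[
0\le\delta\sum_\pm\pi_\pm\lambda_\pm(z_\pm-z)+O(\delta^2).
\]
So the sum vanishes. Substituting the values of $\pi_\pm$, we find that for all $z\in(z_-,z_+)$,
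\[
\lambda_+\cosh z_+\,\frac{\sinh(z-z_-)}{z-z_-}=\lambda_-\cosh z_-\,\frac{\sinh(z_+-z)}{z_+-z}.
\]
The left side is strictly increasing in $z$ and the right side is strictly decreasing, which is impossible.
\end{proof}

\begin{remark}{\upshape
A trace of the conjectured regime survives on the surface $z=0$. Since $\Phi=G+f+2\log2$, Lemma \ref{flat} shows that $\Phi-\Phi|_{z=0}=O(z^4)$ for large $|x|$. The coefficient $\mathcal A\Phi$ of $u^2$ in the Bellman equation therefore vanishes there. By Theorem \ref{instant}, it cannot vanish on an interval of posteriors when $x\ne0$.}
\end{remark}

\appendix
\section{Standard results}

\begin{lemma}\label{tools}
\emph{(i) (\cite[Chapter 7]{LS})} If $dq=au_t(q)\,dt+dW$ with $u$ progressively measurable and $I_T<\infty$ almost surely, then the law of $q$ has density $1_{\{I_T<\infty\}}\exp(a\int_0^Tu\,dq-I_T/2)$ with respect to $P^0$, for $a=\pm1$.

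\emph{(ii) (\cite[Chapter 2]{Ka})} Let $X$ be a continuous local martingale with $X_0=0$ such that $E[\langle X\rangle_\infty-\langle X\rangle_\sigma|\mathscr F_\sigma]\le c$ for all stopping times $\sigma$. Then $E\exp(\langle X\rangle_\infty/(2c))\le2$, and $\exp(X-\langle X\rangle/2)$ is a uniformly integrable martingale.

\emph{(iii) (Entropy inequality)} If $\tilde P\ll P$ and $A$ is bounded, then $\tilde EA\le\log Ee^A+\tilde E\log(d\tilde P/dP)$.

\emph{(iv) (\cite{Si})} Let $\mathcal K,\mathcal Q$ be nonempty convex subsets of Euclidean spaces, with $\mathcal Q$ compact. If $F$ is affine in each variable, then $\inf_{\mathcal K}\max_{\mathcal Q}F=\max_{\mathcal Q}\inf_{\mathcal K}F$.
\end{lemma}

\section{Deferred proofs}

\begin{proof}[Proof of Lemma \ref{basic}]
The change of variables $q_t=x+\sqrt\tau\,\tilde q_{t/\tau}$, $u_t=\tau^{-1/2}\tilde u_{t/\tau}$ identifies the pure strategies for $(\tau,x)$ with those for $(1,0)$. The cost becomes
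\begin{equation}\label{scale}
\tau x^2+2\tau^{3/2}x\alpha_1+\tau^2\alpha_2+\alpha_3,\qquad(\alpha_1,\alpha_2,\alpha_3)=E\int_0^1(\tilde q,\tilde q^2,\tilde u^2)\,dt .
\end{equation}
The $\alpha_i$ are affine in $m$, so $V$ is concave in $m$. The substitutions $u\mapsto-u$ and $u(q)\mapsto-u(-q)$ show that $V$ is even in $z$ and in $x$. Hence $V$ is nonincreasing in $|z|$. The zero control gives the upper bound.

If a strategy does no worse than the zero control at some point of $K\times[-L,L]$, then $E\int_0^1(x+\sqrt\tau\tilde q)^2dt\le x^2+\tau/2$ at that point. So $\alpha_1^2\le\alpha_2\le CL^2$. On this box, the infimum may be restricted to such strategies. The functions \eqref{scale} are then uniformly Lipschitz, and their derivatives $\partial_x^2$, $\partial_\tau\partial_x$, $\partial_\tau^2$ are bounded by $C$, $CL$, $CL^2$. This gives the Lipschitz bound and the convexity of $\Psi$. Continuity for $\tau>0$ follows from the Lipschitz bound and concavity in $m$. At $\tau=0$ it follows from the upper bound.
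\end{proof}

\begin{proof}[Proof of Lemma \ref{dpp}]
We smooth $V$ into a classical subsolution, following a device of Krylov \cite{Kr}. Apply a constant control $u$ for a time $h<\tau$, and then a nearly optimal pure strategy. The latter can be selected from a countable list, because $V$ and \eqref{scale} are continuous. With $U=V\cosh z$, formula \eqref{density} gives
\begin{align*}
U(\tau,x,z)\le E\Big[&\int_0^he^{-u^2s/2}\big((x+W_s)^2+u^2\big)\cosh(z+uW_s)\,ds\\
&+e^{-u^2h/2}\,U(\tau-h,x+W_h,z+uW_h)\Big].
\end{align*}
Convolve this inequality in $(\tau,x,z)$ with a product $\varrho_n$ of even mollifiers of width $1/n$. We have
\[
\varrho_n*\big((x^2+u^2)\cosh z\big)=c_n(x^2+d_n+u^2)\cosh z,\qquad c_n\to1,\quad d_n\to0 .
\]
The smooth functions $V_n=(\varrho_n*U)/(c_n\cosh z)-d_n\tau$ converge to $V$ locally uniformly on $\{\tau>0\}$. The generator $\mathcal L^{\theta,u}$ of a trajectory satisfies
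\[
\cosh z\;\mathcal L^{\theta,u}F=\Big(-\theta^2\partial_\tau+\tfrac12(\theta\partial_x+u\partial_z)^2-\tfrac12u^2\Big)(F\cosh z).
\]
Letting $h\to0$ in the convolved inequality, we obtain $\mathcal L^{1,u}V_n+x^2+u^2\ge0$ for $\tau>2/n$. By homogeneity and continuity,
\[
\mathcal L^{\theta,u}V_n+x^2\theta^2+u^2\ge0\qquad\text{for all }(\theta,u)\in\R^2 .
\]

Apply It\^o's formula and let $n\to\infty$. It follows that $\D$, stopped at $S$ and on leaving a compact subset of $\{\tau>0\}$, is a submartingale. Under the assumptions of (i),
\[
\sup_{s\le S}|x_s|\le|x_0|+\sqrt{\tau_0I_S}+\sup_{s\le S}\Big|\int_0^s\theta\,dB\Big|\in L^2 .
\]
Since $0\le V\le\tau x^2+\tau^2/2$, dominated convergence removes the localization. After $\tau$ reaches zero, $\D$ is nondecreasing. This proves (i).

For a pure strategy, $E\D_T=J-V$, which gives the first claim of (ii). Since $P\ll P^0$, any stopping time agrees almost surely with one of the raw filtration. For almost every past, the conditional law under $P_a$ solves the martingale problem for the shifted functional \cite[Theorem 1.2.10]{SV}. As $P_1\sim P_{-1}$, this holds for both signs simultaneously. The continuation is thus a pure strategy. Its cost under $Q_{z_S}$ is the conditional remaining cost, and is at least $V(T-S,q_S,z_S)$. For an optimal strategy $E\D_S=E\D_T=0$, which forces equality almost surely.
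\end{proof}

\end{document}
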